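\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{maintheorem}{Theorem}
 \renewcommand{\themaintheorem}{\Alph{maintheorem}}
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
 \newtheorem{definition}[theorem]{Definition}
 \newtheorem{remark}[theorem]{Remark}
 \newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\area}{\operatorname{area}}
\renewcommand{\phi}{\varphi}

\title[Singular points of arbitrary corank]{Gauss-Bonnet formulas for wave fronts\\ with singular points of arbitrary corank}
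\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Gauss-Bonnet formulas of Saji, Umehara and Yamada for wave fronts and coherent tangent bundles assume that the singular set is a finite graph of corank one points. We remove this assumption. When the singular curvature is read as a distribution, the formula for the total curvature holds for every singular set of corank one. Points of corank two add angle defects, which are determined by the areas of small intrinsic balls. The resulting formula holds for all real analytic frontals. In the $C^\infty$ case it holds whenever there are countably many cone points and the positive parts of its terms converge near them. Examples show that it can fail otherwise.
\end{abstract}
\maketitle

\section*{Introduction}
Let $M$ be a closed connected oriented surface. A $C^\infty$-map $f\colon M\to\R^3$ is a \emph{frontal} if it has a smooth unit normal field $\nu$, and a \emph{front} if in addition $(f,\nu)$ is an immersion. The planes $\nu^\perp$ form a vector bundle $\E$, and $\psi=df\colon TM\to\E$ is the model for the intrinsic notion of a \emph{coherent tangent bundle}. Let $\Sigma$ be the set where $\psi$ is not invertible, and $M_+$ (resp.\ $M_-$) the set where it preserves (resp.\ reverses) the orientation. Extending work of Langevin-Levitt-Rosenberg \cite{LLR} and Kossowski \cite{K}, Saji, Umehara and Yamada \cite[Theorem B]{SUY} (see also \cite{SUY1}) proved that
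\begin{align}
 \chi_\E&=\chi(M_+)-\chi(M_-)+\#P_+-\#P_-, \tag{1}\label{eq:1}\\
 2\pi\chi(M)&=\int_M K\,dA+2\int_\Sigma\kappa_s\,d\tau, \tag{2}\label{eq:2}
\end{align}
provided that $\Sigma$ consists of $A_2$-points (intrinsic cuspidal edges) and \emph{peaks}. A peak is a point of rank one near which $\Sigma$ consists of finitely many $C^1$-regular arcs of $A_2$-points issuing from it. Here $\chi_\E$ is the Euler number of $\E$, $\kappa_s$ is the singular curvature, and $P_\pm$ are the sets of positive and negative peaks.

These formulas were extended to surfaces with boundary, again for points of rank one, by Domitrz-Zwierzy\'nski \cite{DZ} and Hashibori \cite{H}. Formula \eqref{eq:1} was extended to Morin singularities in higher dimensions in \cite{SUY3}. As for points of rank zero, Saji has treated the $D_4^+$-singularity \cite{S1} and, recently, the $D_4^-$-singularity \cite{S2}, by means of normal forms. There is also a Gauss-Bonnet theory for tame subsets of Euclidean space \cite{Fu,BK}. In particular, Grieser \cite{G} and Pinheiro-Sampaio-da Silva \cite{PSS} obtained formulas with density terms for analytic and o-minimal surfaces with isolated singularities.

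In this paper we impose no normal form and no tameness on the singular set. Let $Z$ be the set of points of rank zero. The first fundamental form defines a pseudo-distance on $M$. Identifying points at distance zero gives a metric space, and we call the images of the points of $Z$ its \emph{cone points}. A cone point $x$ has a fibre $C_x\subset M$ and an \emph{angle} $\alpha(x)=\lim_{t\to0}2A_x(t)/t^2$, where $A_x(t)$ is the area of the ball of radius $t$. Let $\hat Z$ be the union of these fibres. Our main result (Theorem~\ref{thm:B} in Section~\ref{sec:cone}) is the formula
\begin{equation}\tag{3}\label{eq:3}
 2\pi\chi(M)=\int_MK\,dA+2\int_{\Sigma\setminus\hat Z}\kappa_s\,d\tau
   +\sum_{x}\bigl(2\pi\chi(C_x)-\alpha(x)\bigr),
\end{equation}
where $x$ runs over the cone points. Its range of validity is as follows.
\begin{itemize}
\item If $Z$ is empty, then \eqref{eq:2} holds with no further assumption, once $\kappa_s\,d\tau$ is read as a distribution. The set $\Sigma$ may have infinite length or interior points.
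\item In the real analytic case, \eqref{eq:3} holds with no assumption at all.
\item In the $C^\infty$ case, \eqref{eq:3} holds if the cone points are countable and the positive parts of the last two terms converge near them. The existence of the angles and the convergence of the negative parts belong to the conclusion.
\end{itemize}
The formula is not true for all $C^\infty$ frontals. Without the convergence assumption the angle need not exist (Example~\ref{ex:osc}). With a Cantor set of cone points, \eqref{eq:3} can be false although all its terms are finite (Example~\ref{ex:cantor}). We also extend \eqref{eq:1} to arbitrary singular sets (Theorem~\ref{thm:C}). That part is an elementary Poincar\'e-Hopf argument, of the kind used in \cite{SUY3}.

The proof of \eqref{eq:3} has two steps. First we approximate the first fundamental form by Riemannian metrics. Such approximations are familiar for singular connections \cite{HL} and in sub-Riemannian geometry \cite{BBP}. The point here is that, for every coherent tangent bundle, the curvatures converge when tested against functions which are Lipschitz for the degenerate distance. Then we compute the atoms of the limit by applying the inequality of Fiala \cite{Fi} and Hartman \cite{Ha} twice, outwards and inwards. This step is modelled on the theorems of Cohn-Vossen \cite{CV} and Shiohama \cite{Sh} on the ends of complete surfaces. The relation between atoms and angles is classical for surfaces of bounded curvature \cite{AZ}, but our metric space need not be a surface, and we have no bound on the total absolute curvature of the approximating metrics.

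\section{The singular curvature and the curvature functional}\label{sec:functional}

We begin by recalling the setting of \cite[Section 1]{SUY}.

\begin{definition}
A \emph{coherent tangent bundle} over $M$ is an oriented $C^\infty$ vector bundle $\E$ of rank $2$, with a metric, a metric connection $D$, and a homomorphism $\psi\colon TM\to\E$ such that
\begin{equation}\label{eq:torsion}
 D_\xi\psi(\xi')-D_{\xi'}\psi(\xi)=\psi([\xi,\xi'])
\end{equation}
for all vector fields $\xi,\xi'$. The pull-back $ds^2$ of the metric is the \emph{first fundamental form}.
\end{definition}

Let $\mu$ be the area form of the fibres of $\E$. We fix a Riemannian metric $g$ on $M$ and set
\[
 d\hat A=\psi^*\mu=\lambda\,dA_g,\qquad dA=|\lambda|\,dA_g,\qquad
 \Sigma=\{\lambda=0\},\qquad Z=\{\psi=0\}.
\]
For a local unit section $e$ of $\E$, the form $\theta=\mu(e,De)$ satisfies $d\theta=-K\,d\hat A$ off $\Sigma$, where $K$ is the Gaussian curvature of $ds^2$. Thus $K\,dA:=-\sgn(\lambda)\,d\theta$ is a bounded $2$-form on $M$. Here $\sgn0=0$.

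A singular point is an \emph{$A_2$-point} if $\psi$ has rank one there and $d\lambda$ does not vanish on its kernel. Near such a point there are coordinates $(u,v)$ with
\begin{equation}\label{eq:A2}
 \Sigma=\{v=0\},\qquad \psi(\partial_v)=v\,e',\qquad
 \text{$\psi(\partial_u)$ and $e'$ linearly independent.}
\end{equation}

\begin{definition}[The singular curvature]\label{def:ks}
Near a point of $M\setminus Z$, choose a vector field $\xi$ with $\psi(\xi)\ne0$, and put $e=\psi(\xi)/|\psi(\xi)|$ and $\theta=\mu(e,De)$. For a $g$-Lipschitz function $\phi$ with compact support in this neighborhood, we set
\[
 \int_\Sigma\phi\,\kappa_s\,d\tau:=\frac12\int_M\sgn(\lambda)\,d(\phi\,\theta).
\]
\end{definition}

\begin{lemma}\label{lem:ks}
This defines a distribution $\kappa_s\,d\tau$ on $M\setminus Z$, supported in $\Sigma$ and independent of the choices. Where $\Sigma$ is locally a finite graph with $C^1$-regular edges, it is the measure obtained by restricting $\theta$ to the edges which separate $M_+$ from $M_-$, oriented with $M_+$ on the left. On arcs of $A_2$-points it is the singular curvature measure of \cite{SUY}.
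\end{lemma}
\begin{proof}
By Stokes' theorem the integral vanishes if $\phi$ is supported off $\Sigma$. On $\Sigma$, the section $e$ spans the image of $\psi$. So near a point of $\Sigma$ a second choice is obtained, up to sign, by rotating $e$ through a smooth angle $t$ which vanishes on $\Sigma$. This adds $dt$ to $\theta$. The function $t\sgn\lambda$ is $g$-Lipschitz, with differential $\sgn(\lambda)\,dt$ almost everywhere. Hence $\int\sgn(\lambda)\,d\phi\wedge dt=0$, and the local definitions agree.

The second assertion is Stokes' theorem on $M_+$ and $M_-$. Along an arc $\gamma(\tau)$ of $A_2$-points, parametrized by arclength, we have $e=\pm\psi(\gamma')$. So $\theta(\gamma')=\mu(\psi(\gamma'),D_\tau\psi(\gamma'))$, which is the definition of $\kappa_s$ in \cite{SUY} when $M_+$ lies on the left.
\end{proof}

Next we study the Riemannian metrics
\[
 h_\eps=ds^2+\eps^2g\qquad(0<\eps\le1),
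\]
with curvatures $K_\eps$ and area forms $dA_\eps=\lambda_\eps\,dA_g$. Regard $TM$ and $\E$ as Hermitian line bundles, and write $\psi=a+b$ with $a$ complex linear and $b$ anti-linear. The signed singular values of $\psi$ are $s_1=|a|+|b|$ and $s_2=|a|-|b|$. We have $\lambda=s_1s_2$ and
\begin{equation}\label{eq:lameps}
 \lambda_\eps^2=(s_1^2+\eps^2)(s_2^2+\eps^2)
 =(\lambda-\eps^2)^2+4\eps^2|a|^2=(\lambda+\eps^2)^2+4\eps^2|b|^2 .
\end{equation}
The maps $a$ and $b$ are sections of Hermitian line bundles, which carry connections induced by $D$ and the Levi-Civita connection $\nabla$ of $g$. Where $a\neq0$, define a real $1$-form $\eta_a$ by $D(a/|a|)=i\eta_a\,a/|a|$. Then $|\eta_a|\le|Da|/|a|$, and $|a|^2\eta_a$ extends smoothly to $M$, by zero where $a=0$. Define $\eta_b$ in the same way, and set
\[
 \Theta_\eps=c_+\eta_a-c_-\eta_b,\qquad
 c_\pm=\frac{\lambda_\eps\pm\lambda-\eps^2}{2\lambda_\eps}.
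\]

\begin{lemma}\label{lem:theta}
$\Theta_\eps$ is a smooth $1$-form on $M$ which vanishes on $Z$, and
\begin{equation}\label{eq:theta}
 K_\eps\,dA_\eps=K_g\,dA_g-d\Theta_\eps,\qquad
 |\Theta_\eps|_g\le\frac{c_0}{\sqrt{s_1^2+\eps^2}},
\end{equation}
where $c_0$ is independent of $\eps$. As $\eps\to0$, it converges pointwise on $M\setminus Z$ to the form $\Theta$ which equals $\eta_a$ on $M_+$, $-\eta_b$ on $M_-$, and $(\eta_a-\eta_b)/2$ on $\Sigma\setminus Z$.
\end{lemma}
\begin{proof}
By \eqref{eq:lameps} we have $0\le c_+\le1$, and $c_+$ is the product of $|a|^2$ and the smooth function $2\eps^2/\bigl(\lambda_\eps(\lambda_\eps-\lambda+\eps^2)\bigr)$. If $\lambda\le\eps^2$, then \eqref{eq:lameps} gives $c_+\le\eps|a|/\lambda_\eps\le|a|/\sqrt{s_1^2+\eps^2}$. If $\lambda>\eps^2$, then $s_1^2+\eps^2\le4|a|^2$. In both cases $c_+\le2|a|/\sqrt{s_1^2+\eps^2}$. The same holds for $c_-$ and $b$. This proves the smoothness, the vanishing on $Z$, and the estimate. Off $Z$ we have $c_\pm\to(1\pm\sgn\lambda)/2$, which gives the limit.

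It suffices to check the identity in \eqref{eq:theta} on the dense open set of points near which each of $a,b$ is either nowhere zero or identically zero. There we have local smooth positive orthonormal frames $\{\xi_1,\xi_2\}$ of $TM$ and $\{e_1,e_2\}$ of $\E$ with $\psi(\xi_j)=s_je_j$. Write $\nabla\xi_1=\vartheta\,\xi_2$ and $De_1=\theta\,e_2$. Then
\begin{equation}\label{eq:eta}
 \eta_a=\theta-\vartheta,\qquad\eta_b=\theta+\vartheta
\end{equation}
wherever these forms are defined. Let $\omega_1,\omega_2$ be dual to $\xi_1,\xi_2$. We have $d\omega_1=\vartheta\wedge\omega_2$, and \eqref{eq:torsion} gives $d(s_1\omega_1)=\theta\wedge s_2\omega_2$. With $\sigma_j=\sqrt{s_j^2+\eps^2}$, it follows that
\[
 \sigma_1\,d(\sigma_1\omega_1)=s_1\,d(s_1\omega_1)+\eps^2d\omega_1
 =(\lambda\theta+\eps^2\vartheta)\wedge\omega_2 .
\]
Similarly $\sigma_2\,d(\sigma_2\omega_2)=-(\lambda\theta+\eps^2\vartheta)\wedge\omega_1$. Hence the connection form of $h_\eps$ for the orthonormal coframe $\{\sigma_1\omega_1,\sigma_2\omega_2\}$ is
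\[
 \frac{\lambda\theta+\eps^2\vartheta}{\lambda_\eps}
 =\vartheta+c_+(\theta-\vartheta)-c_-(\theta+\vartheta)=\vartheta+\Theta_\eps .
\]
Taking the exterior derivative gives the identity.
\end{proof}

Let $d(p,q)$ be the infimum of the $ds^2$-lengths of piecewise $C^1$ paths from $p$ to $q$. The distances $d_\eps$ of $h_\eps$ decrease to $d$, uniformly by Dini's theorem. Identifying points at distance zero, we obtain a compact metric space $X$ and a continuous map $\Pi\colon M\to X$. We regard functions on $X$ as functions on $M$, and \emph{Lipschitz} without qualification refers to $d$. A function with Lipschitz constant $L$ is $g$-Lipschitz and satisfies $|d\phi|_g\le Ls_1$ almost everywhere. Since $|\Theta|_g\le c_0/s_1$, the form $d\phi\wedge\Theta$ is bounded.

\begin{definition}[The curvature functional]
For a Lipschitz function $\phi$, we set
\[
 \Omega(\phi)=\int_M\phi\,K_g\,dA_g+\int_{M\setminus Z}d\phi\wedge\Theta .
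\]
\end{definition}

\begin{proposition}\label{prop:omega}
The following hold for every coherent tangent bundle.
\begin{enumerate}
\item $\Omega(1)=2\pi\chi(M)$.
\item Let $\eps_n\to0$, and let $\phi_n$ be $L$-Lipschitz for $d_{\eps_n}$. If $\phi_n\to\phi$ uniformly, then $\phi$ is Lipschitz and $\int_M\phi_nK_{\eps_n}dA_{\eps_n}\to\Omega(\phi)$.
\item If $\phi$ vanishes near $Z$, then $\Omega(\phi)=\int_M\phi\,K\,dA+2\int_\Sigma\phi\,\kappa_s\,d\tau$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) is the Gauss-Bonnet formula for $g$.

(2) The limit is Lipschitz because $d_\eps\to d$. By \eqref{eq:theta}, it remains to show that $\int d\phi_n\wedge\Theta_{\eps_n}\to\int_{M\setminus Z}d\phi\wedge\Theta$. The integrands are bounded by $c_0L$ and vanish on $Z$. On $\{s_1>\delta\}$ the integrals converge, since $\Theta_{\eps_n}\to\Theta$ in $L^1$ and $d\phi_n\to d\phi$ weakly-$*$ in $L^\infty$. The $g$-area of $\{0<s_1\le\delta\}$ tends to zero with $\delta$.

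(3) Both sides make sense for $g$-Lipschitz functions vanishing near $Z$, so we may assume that $\phi$ has small support. Off $\Sigma$, the curvatures of the two line bundles give $d\Theta=K_g\,dA_g-K\,dA$, and we integrate by parts. Near a point of $\Sigma\setminus Z$ both $a$ and $b$ are nonzero, and $\Theta=\sgn(\lambda)\theta-\vartheta$ by \eqref{eq:eta}. Since $d\vartheta=-K_g\,dA_g$, we obtain
\[
 \Omega(\phi)=\int\sgn(\lambda)\,d\phi\wedge\theta
 =\int\sgn(\lambda)\,d(\phi\theta)+\int\phi\,K\,dA .
\]
Here $\theta$ is the form of Definition~\ref{def:ks} for $\xi=\xi_1$.
\end{proof}

\section{Cone points and their angles}\label{sec:cone}

For $x\in X$, the fibre $C_x=\Pi^{-1}(x)$ is compact. It is connected, being the intersection of the closures in $M$ of the path connected sets $\{d(x,\cdot)<t\}$. These sets form a basis of neighborhoods of $C_x$. A regular point is a whole fibre. So is an $A_2$-point, since \eqref{eq:A2} gives $ds^2\ge c\,(du^2+v^2dv^2)$ near it for some $c>0$. By connectedness, so is any point near which all other singular points are $A_2$-points.

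By a \emph{subsurface} we mean a compact smooth $2$-dimensional submanifold of $M$, possibly with boundary.

\begin{definition}\label{def:cone}
The points of $\CC=\Pi(Z)$ are called \emph{cone points}, and we put $\hat Z=\Pi^{-1}(\CC)$. For any $x\in X$, we set
\[
 A_x(t)=\int_{\{d(x,\cdot)<t\}}dA,\qquad
 \overline\alpha(x)=\limsup_{t\to+0}\frac{2A_x(t)}{t^2}.
\]
If the limit exists, it is denoted by $\alpha(x)$ and called the \emph{angle} at $x$. We also set
\[
 \chi(C_x)=\inf_U\,\sup_P\,\chi(P)\in\Z\cup\{-\infty\},
\]
where $U$ runs over the neighborhoods of $C_x$, and $P$ over the connected subsurfaces of $U$ containing $C_x$ in their interior.
\end{definition}

If $C_x\neq M$, then $\chi(C_x)\le1$. If $C_x$ is a point or a finite graph, then $\chi(C_x)$ is the usual Euler characteristic. Indeed, every small $P$ retracts onto $C_x$, so $b_1(P)\ge b_1(C_x)$, and equality holds for regular neighborhoods.

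We say that $\Omega$ \emph{is a measure} on an open set $V\subset X$ if there is a locally finite signed Radon measure $m$ on $V$ with $\Omega(\phi)=\int\phi\,dm$ for all Lipschitz $\phi$ with compact support in $V$. Such an $m$ is unique, and by partitions of unity the property is local. The following local result is proved in Section~\ref{sec:local}.

\begin{maintheorem}\label{thm:A}
Let $V$ be an open neighborhood of $x\in X$. Suppose that $\Omega$ is a measure on $V\setminus\{x\}$ whose positive part is finite. Then $\Omega$ is a measure on $V$, the angle $\alpha(x)$ exists, both $\alpha(x)$ and $\chi(C_x)$ are finite, and
\[
 \Omega(\{x\})=2\pi\chi(C_x)-\alpha(x).
\]
\end{maintheorem}

Near a peak, $\Omega$ is a measure without atoms, by Lemma~\ref{lem:ks} and Proposition~\ref{prop:omega}. So the angle is $2\pi$, in agreement with \cite[Theorem A]{SUY}. We now state the main theorem.

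\begin{maintheorem}\label{thm:B}
Let $\E$ be a $C^\infty$ coherent tangent bundle over $M$. Suppose that
\begin{enumerate}
\item[(a)] the set $\CC$ of cone points is at most countable,
\item[(b)] for some open neighborhood $U$ of $\hat Z$, the distribution $\kappa_s\,d\tau$ is a measure on $U\setminus\hat Z$ whose positive part is finite, and
\item[(c)] $\sum_{x\in\CC}\max\{2\pi\chi(C_x)-\overline\alpha(x),0\}<\infty$.
\end{enumerate}
Then $\kappa_s\,d\tau$ has finite total variation near $\hat Z$, the numbers $\alpha(x)$ and $\chi(C_x)$ exist and are finite for all $x\in\CC$, and
\begin{equation}\label{eq:B}
 2\pi\chi(M)=\int_MK\,dA+2\int_{\Sigma\setminus\hat Z}\kappa_s\,d\tau
   +\sum_{x\in\CC}\bigl(2\pi\chi(C_x)-\alpha(x)\bigr).
\end{equation}
The series converges absolutely.
\end{maintheorem}

The second integral is defined by writing $1=\beta+(1-\beta)$, where $\beta$ is a cut-off function equal to $1$ near $\hat Z$. We integrate $\beta$ against the measure and apply the distribution to $1-\beta$. If $\kappa_s\,d\tau$ is a finite measure on $M\setminus\hat Z$, this is the ordinary integral. Condition (c) is automatic when $\CC$ is finite. Conditions (b) and (c) are necessary for the corresponding terms to converge absolutely near $\hat Z$.

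We say that $\psi$ is \emph{of analytic type} at $p$ if near $p$ there is a smooth injective homomorphism $j$ from $\E$ to a trivial bundle such that $j\circ\psi$ is real analytic in some coordinates. This holds for real analytic coherent tangent bundles. It also holds for a $C^\infty$ frontal which is right-left equivalent at $p$ to a real analytic map germ.

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item If $\psi$ has no point of rank zero, then \eqref{eq:2} holds, whatever the singular set is.
\item If $\psi$ is of analytic type at every point of $\hat Z$, then $\CC$ is finite and \eqref{eq:B} holds. In particular, it holds for every real analytic frontal, and in that case $\kappa_s\,d\tau$ is a finite measure on $M\setminus Z$.
\item Suppose that $Z$ is finite, that all other singular points near $Z$ are $A_2$-points, and that $\max\{\kappa_s,0\}\,d\tau$ is integrable near $Z$. Then
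\[
 2\pi\chi(M)=\int_MK\,dA+2\int_{\Sigma\setminus Z}\kappa_s\,d\tau+\sum_{p\in Z}\bigl(2\pi-\alpha(p)\bigr).
\]
\end{enumerate}
\end{corollary}

By Lemma~\ref{lem:ks}, part (1) contains the formula \eqref{eq:2} of \cite{SUY}.

\begin{remark}
If $M$ has boundary, the coherent tangent bundle can be pulled back to the double of $M$ by the map which folds it along $\partial M$, and Theorem~\ref{thm:B} can be applied there. At regular points of $\partial M$, the singular curvature of the double is the geodesic curvature of $\partial M$. No transversality of $\Sigma$ and $\partial M$ is needed for this construction (cf.\ \cite{DZ}).
\end{remark}

\begin{example}[Homogeneous leading terms]\label{ex:hom}
Let $f$ be a frontal with $f(z)=Q(z)+O(|z|^{k+1})$, where $Q$ is a homogeneous polynomial map of degree $k\ge2$ vanishing only at $z=0$. Then $Q$ takes values in the plane $\nu(0)^\perp$. The distance from $0$ to $z$ is at least $|f(z)|$ and at most the length of the radial segment, so it equals $(1+o(1))|Q(z)|$. The area density is $|\det dQ|+O(|z|^{2k-1})$. Hence the fibre is $\{0\}$, and
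\[
 \alpha(0)=\int_{|z|=1}|d\arg Q| .
\]
At a $D_4^+$-singularity, $Q=u^2w_1+v^2w_2$ in suitable coordinates, and $\alpha$ is four times the angle between $w_1$ and $w_2$. So \eqref{eq:B} reduces to the formula of \cite{S1}. At a $D_4^-$-singularity \cite{S2}, $Q$ is linearly equivalent to $z\mapsto z^2$, and $\alpha=4\pi$.
\end{example}

\begin{example}[A cone point without an angle]\label{ex:osc}
On a sphere with polar coordinates $0\le\rho\le1$ and $\sigma\in\R/2\pi\Z$, let $f=y(\rho)(\cos\sigma,\sin\sigma,0)$. Here $y$ is smooth and positive on $(0,1)$, equals $1-\rho$ near $1$, and equals $e^{-1/\rho}(2+\sin(4/\rho))$ near $0$. This is a $C^\infty$ frontal, and $Z$ is the pole $\rho=0$. Near it, the other singular points form infinitely many circles of $A_2$-points, with total singular curvatures alternately $2\pi$ and $-2\pi$. So (b) fails.

The distance from the pole is $r=\int_0^\rho|y'|$, and the area of the ball satisfies $A'(r)=2\pi y$. Adding $\pi/2$ to $1/\rho$ multiplies $y$ and $r$ by $e^{-\pi/2}$, so it leaves $A(r)/r^2$ unchanged. If this ratio had a limit, it would be constant, and $y$ would be proportional to $r$. Since $y$ is not monotone, the angle does not exist.
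\end{example}

\begin{example}[A Cantor set of cone points]\label{ex:cantor}
Let $T\subset[0,1]$ be the middle third Cantor set, regarded as a subset of $\R/2\Z$. Let $w\ge0$ be a smooth function on $\R/2\Z$ with zero set $T$. It is flat on $T$, because $T$ is perfect. Let $k$ be a continuous function on $\R/2\Z$ which is the Cantor function plus a constant on $[0,1]$, is smooth on $(1,2)$ and constant near each end of that interval, and satisfies $\int_0^2wk=0$. Then $wk$ is smooth. Put $y_1(u)=\int_0^uw$ and $y_2(u)=\int_0^uwk$, fix $H>\max y_2$, and define
\[
 f(u,v)=\bigl(y_1(u),\;y_2(u)\cos^2(v/2)+H\sin^2(v/2)\bigr).
\]
This maps the torus $\R/2\Z\times\R/2\pi\Z$ to a flat cylinder, which we embed isometrically in $\R^3$. So $f$ is a $C^\infty$ frontal, with $K=0$ and $Z=T\times\{0,\pi\}$.

The space $X$ is the double of the flat strip between the $C^1$ curve $(y_1,y_2)$ and the line of height $H$. Hence all fibres are points and all angles are $2\pi$. As $T$ has measure zero, $\kappa_s\,d\tau$ equals $d\arctan k$ on $\{v=0\}\setminus Z$ and vanishes elsewhere. Thus (b) and (c) hold. But the left-hand side of \eqref{eq:B} is $0$, and the right-hand side is $2(\arctan k(0)-\arctan k(1))\ne0$.
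\end{example}

The compact metric space $\CC$ is either countable or contains a Cantor set, so this example shows that (a) marks the natural limit of the theorem. Both counterexamples are frontals but not fronts.

Finally we turn to the signed formula. Let $\Gamma$ be the closed set of singular points which are not $A_2$-points. Let $N$ be a subsurface with $\Gamma\subset\Int N$ whose boundary is transversal to $\Sigma$. Choose a vector field $\xi$ along $\partial N$ which points out of $N$ and is tangent to $\Sigma$ on $\Sigma\cap\partial N$. Then $\psi(\xi)$ has no zeros. We denote by $\ind(N)$ the sum of the indices of the zeros of a generic extension of $\psi(\xi)$ to a section of $\E$ over $N$. It does not depend on $\xi$, since the possible choices form a convex set.

\begin{maintheorem}\label{thm:C}
For every coherent tangent bundle and every such $N$,
\begin{equation}\label{eq:C}
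 \chi_\E=\frac1{2\pi}\int_MK\,d\hat A=\chi(M_+\setminus N)-\chi(M_-\setminus N)+\ind(N).
\end{equation}
If $\Sigma$ is a finite graph and $\Gamma$ is a subgraph, as in the real analytic case with $\lambda\not\equiv0$, then
\[
 \chi_\E=\chi(M_+)-\chi(M_-)+\sum_C\ind(C).
\]
Here $C$ runs over the components of $\Gamma$, and $\ind(C)$ is the index of a regular neighborhood of $C$. The index of a positive, null or negative peak is $1$, $0$ or $-1$, respectively.
\end{maintheorem}

\section{A local Gauss-Bonnet formula}\label{sec:local}

In this section we prove Theorem~\ref{thm:A}. We need the inequality of Fiala and Hartman \cite{Fi,Ha} (see also \cite[Chapter 4]{SST}), and we prove it in the form that we use.

\begin{lemma}\label{lem:fiala}
Let $h$ be a Riemannian metric on $M$, let $F$ be a point or a nonempty subsurface, and let $\rho$ be the $h$-distance from $F$. Set
\[
 S(t)=\area_h\{0<\rho<t\},\qquad G(t)=\int_{\{\rho<t\}}K_h\,dA_h .
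\]
Let $0\le t_0<t_1$. Suppose that $\chi(Q)\le k$ for every subsurface $Q$ such that $\{\rho\le t_0\}\subset\Int Q$, $Q\subset\{\rho<t_1\}$, and each component of $Q$ meets $F$. Then $S''+G\le2\pi k$ on $(t_0,t_1)$ in the sense of distributions.
\end{lemma}
\begin{proof}
Fix a smooth function $w\ge0$ and $\delta>0$ such that the support of $w$ lies in $(t_0+2\delta,t_1-\delta)$. We use two standard facts (see \cite{MM}). The function $\rho$ is smooth, with $|\nabla\rho|=1$, outside $F$ and a closed set of measure zero. On $\{\rho>\delta/2\}$ it is semiconcave, so $\Hess\rho\le c\,h$ there in the sense of distributions, for some $c$.

We first smooth $\rho$ without creating local minima. The function $v=e^{-\Lambda\rho}$ satisfies $|\nabla v|\le\Lambda v$, and $\Delta v\ge\Lambda(\Lambda-2c)v$ on $\{\rho>\delta/2\}$. Mollify $v$ in finitely many isothermal charts, and patch the results by a fixed partition of unity. This gives smooth positive functions $v_n\to v$. In each chart $\Delta$ is a positive multiple of the Euclidean Laplacian, so
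\[
 \Delta v_n\ge\bigl(\Lambda(\Lambda-2c)-c'(\Lambda+1)\bigr)v-o(1)
\]
uniformly on $\{\rho\ge\delta\}$, where $c'$ depends only on the partition of unity. Fix $\Lambda$ so large that the coefficient of $v$ is positive. Then the functions $u_n=-\Lambda^{-1}\log v_n$ have the following properties.
\begin{enumerate}
\item[(i)] $u_n\to\rho$ uniformly, with bounded gradients, and locally in $C^2$ where $\rho$ is smooth.
\item[(ii)] $\Hess u_n$ is bounded above on $\{\rho\ge\delta\}$, uniformly for large $n$.
\item[(iii)] For large $n$, $u_n$ has no local minimum in $\{\rho\ge\delta\}$.
\end{enumerate}

Let $n$ be large, put $u=u_n$, and let $t$ be a regular value of $u$ in the support of $w$. Each component of $Q=\{u\le t\}$ contains a local minimum of $u$. By (iii), this point lies in $\{\rho<\delta\}\subset Q$, so a shortest geodesic joins it to $F$ within $Q$. By (i), $Q$ also satisfies the other conditions of the lemma. Hence $\chi(Q)\le k$.

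The geodesic curvature of $\partial Q$ is $(\Delta u-\Hess u(\mathbf n,\mathbf n))/|\nabla u|$, where $\mathbf n=\nabla u/|\nabla u|$. We put $\mathbf n=0$ on the critical set, where $\Hess u=0$ almost everywhere. Multiply the Gauss-Bonnet formula for $Q$ by $w(t)$ and integrate in $t$. With $W(s)=\int_s^\infty w$, the coarea formula and an integration by parts give
\[
 -\int w'(u)|\nabla u|^2dA_h-\int w(u)\Hess u(\mathbf n,\mathbf n)\,dA_h+\int W(u)K_h\,dA_h\le2\pi k\int w\,dt .
\]
Let $n\to\infty$. The first term tends to $-\int w'(\rho)\,dA_h=\int Sw''\,dt$, and the third to $\int Gw\,dt$. We have $\Hess\rho(\nabla\rho,\nabla\rho)=0$ almost everywhere off $F$. So by (i), (ii) and Fatou's lemma, the lower limit of the second term, taken with its sign, is nonnegative. This proves the lemma.
\end{proof}

The function $S$ is nondecreasing and is smooth for small $t\ge0$. We have $S(0)=0$ and $S'(0)=\ell$, where $\ell$ is the length of $\partial F$, or $0$ if $F$ is a point. So if the hypothesis of the lemma holds for $t_0=0$ and $t_1=T$, one integration gives
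\begin{equation}\label{eq:once}
 0\le\ell+2\pi kT-\int_M(T-\rho)_+K_h\,dA_h .
\end{equation}

Now fix $x\in X$, and write $C=C_x$, $r=d(x,\cdot)$ and $A=A_x$. If $C=M$, then $A=0$, and Theorem~\ref{thm:A} is Proposition~\ref{prop:omega}(1). So we assume $C\ne M$. We set
\[
 \phi_T=(1-r/T)_+^2 .
\]
The first estimate requires no hypothesis on $\Omega$.

\begin{lemma}\label{lem:upper}
Let $k$ be an integer with $\chi(C)\le k\le1$. Then for all small $T>0$,
\[
 2A(T)/T^2\le2\pi k-\Omega(\phi_T).
\]
\end{lemma}
\begin{proof}
Choose a neighborhood $U\ne M$ of $C$ such that $\chi(P)\le k$ for all connected subsurfaces $P\subset U$ with $C\subset\Int P$. Take $T$ with $\{r\le T\}\subset U$. Fix $p\in C$ and put $r_\eps=d_\eps(p,\cdot)$. Then $r\le r_\eps\le r+\delta_\eps$ for some $\delta_\eps\to0$.

We apply Lemma~\ref{lem:fiala} to $h_\eps$ and $F=\{p\}$, with $t_1=T$. The subsurfaces $Q$ of that lemma are connected and lie in $U$, so $\chi(Q)\le1$. If $t_0=\delta_\eps$, they contain $C$ in their interior, so $\chi(Q)\le k$. Thus $S''+G\le2\pi$ on $(0,T)$, and $S''+G\le2\pi k$ on $(\delta_\eps,T)$. Integrating twice, we obtain
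\[
 A(T-\delta_\eps)\le S(T)\le\pi kT^2+2\pi(1-k)\delta_\eps T-\frac12\int_M(T-r_\eps)_+^2K_\eps\,dA_\eps .
\]
Let $\eps\to0$ and use Proposition~\ref{prop:omega}(2).
\end{proof}

For the rest of the section we assume the hypothesis of Theorem~\ref{thm:A}. We denote by $m=m^+-m^-$ the measure on $V\setminus\{x\}$.

\begin{lemma}\label{lem:measure}
The measure $m$ is finite near $x$. There is $m_0\in\R$ such that
\begin{equation}\label{eq:atom}
 \Omega(\phi)=m_0\,\phi(x)+\int\phi\,dm
\end{equation}
for all Lipschitz $\phi$ with compact support in $V$.
\end{lemma}
\begin{proof}
Let $\phi\ge0$ be Lipschitz with compact support in $V$, and suppose $\phi(x)=0$. For $\delta>0$, the function $(\phi-\delta)_+$ has compact support in $V\setminus\{x\}$. The form $d\phi\wedge\Theta$ is bounded, and $d\phi=0$ almost everywhere on $\{\phi=0\}$. Hence $\Omega((\phi-\delta)_+)\to\Omega(\phi)$ as $\delta\to0$. Since $m^+$ is finite, monotone convergence shows that $\phi$ is $m$-integrable and $\Omega(\phi)=\int\phi\,dm$.

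Fix a small $R>0$ and apply this to $\phi_R-\phi_T$, for $T<R$. Lemma~\ref{lem:upper} with $k=1$ gives $\Omega(\phi_T)\le2\pi$, so
\[
 \int(\phi_R-\phi_T)\,dm\ge\Omega(\phi_R)-2\pi .
\]
Letting $T\to0$, we see that $\int\phi_R\,dm^-<\infty$. Put $m_0=\Omega(\phi_R)-\int\phi_R\,dm$. Then \eqref{eq:atom} follows by applying the first paragraph to the positive and negative parts of $\phi-\phi(x)\phi_R$.
\end{proof}

By \eqref{eq:atom}, $\Omega(\phi_T)\to m_0$ as $T\to0$. Since $A\ge0$, Lemma~\ref{lem:upper} now shows that $\chi(C)$ is finite and that
\begin{equation}\label{eq:upper}
 \overline\alpha(x)\le2\pi\chi(C)-m_0 .
\end{equation}
For the opposite inequality we measure distances from the outside.

\begin{lemma}\label{lem:lower}
For every $\eta>0$ there is $s_0>0$ such that
\[
 \int_{\{s\le r\le s'\}}dA\ge\bigl(2\pi\chi(C)-m_0-\eta\bigr)\,s\,(s'-s)\qquad(0<s<s'\le s_0).
\]
\end{lemma}
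\begin{proof}
Choose an open ball $B\subset V$ about $x$ with $|m|(B\setminus\{x\})<\eta$. By Definition~\ref{def:cone}, there is a connected subsurface $P\ne M$ with $C\subset\Int P$, $\Pi(P)\subset B$ and $\chi(P)=\chi(C)$. Choose $s_0$ with $\{r\le2s_0\}\subset\Int P$. Fix $s<s'\le s_0$ and $0<T<s$, and let $\eps<s-T$.

The function $r$ is $1$-Lipschitz for $h_\eps$. So there is a smooth function $u_\eps$ with $|u_\eps-r|\le\eps$ and $|\nabla u_\eps|_{h_\eps}\le1+\eps$. By the coarea formula, it has a regular value $t_\eps\in[s,s']$ whose level curve has $h_\eps$-length $\ell_\eps$ with
\begin{equation}\label{eq:coarea}
 \limsup_{\eps\to0}\ell_\eps\le\frac1{s'-s}\int_{\{s\le r\le s'\}}dA .
\end{equation}
Let $F$ be the union of those components of $\{u_\eps\ge t_\eps\}$ which meet $M\setminus\Int P$. It is a subsurface containing $M\setminus\Int P$, and its boundary has length at most $\ell_\eps$. Let $\rho_\eps$ be the $h_\eps$-distance from $F$. Since $r\ge s-\eps$ on $F$, we have $\rho_\eps>T$ on $C$.

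We claim that Lemma~\ref{lem:fiala} applies on $(0,T)$ with $k=\chi(M)-\chi(P)$. Let $Q$ be as in that lemma, and let $Q'$ be the closure of $M\setminus Q$. Then $C\subset Q'\subset\Int P$. Each component of $Q$ contains a component of $F$, so it meets $M\setminus\Int P$. Therefore each component of $Q\cap P$ contains a circle of $\partial P$. If such a component were a disc, it would be all of $P$, which is impossible because $Q$ misses $C$. Thus $\chi(Q\cap P)\le0$, and
\[
 \chi(Q)=\chi(M)-\chi(Q')=\chi(M)-\chi(P)+\chi(Q\cap P)\le\chi(M)-\chi(P).
\]
This proves the claim.

Put $\zeta_\eps=\min\{\rho_\eps/T,1\}$, so that $(T-\rho_\eps)_+=T(1-\zeta_\eps)$. By \eqref{eq:once} and the Gauss-Bonnet formula for $h_\eps$,
\[
 \frac{\ell_\eps}{T}\ge2\pi\chi(P)-\int_M\zeta_\eps K_\eps\,dA_\eps .
\]
The functions $\zeta_\eps$ are $(1/T)$-Lipschitz for $d_\eps$, equal $1$ on $C$, and vanish outside $P$. Along a sequence $\eps\to0$ they converge uniformly to a function $\zeta$ with $0\le\zeta\le1$. By Proposition~\ref{prop:omega}(2) and \eqref{eq:atom}, the integrals converge to $\Omega(\zeta)\le m_0+\eta$. Combine this with \eqref{eq:coarea}, and let $T\to s$.
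\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $\gamma=2\pi\chi(C)-m_0-\eta$. Applying Lemma~\ref{lem:lower} to intervals slightly smaller than $[s,s']$, we get $A(s')-A(s)\ge\gamma s(s'-s)$. Summing over fine partitions gives $A(T)\ge\gamma T^2/2$ for $T\le s_0$. Since $\eta$ is arbitrary, this and \eqref{eq:upper} show that $\alpha(x)$ exists and equals $2\pi\chi(C)-m_0$. The other assertions are contained in Lemma~\ref{lem:measure}.
\end{proof}

\section{The proofs of Theorems~\ref{thm:B} and \ref{thm:C}}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose an open neighborhood $V$ of $\CC$ with $\Pi^{-1}(V)\subset U$. By (b) and Proposition~\ref{prop:omega}(3), $\Omega$ is a measure on $V\setminus\CC$, namely the push-forward of $K\,dA+2\kappa_s\,d\tau$. Its positive part is finite.

Let $Y$ be the set of points of $V$ having no neighborhood on which $\Omega$ is a measure. It is a closed subset of $\CC$, and $\Omega$ is a measure $m$ on $V\setminus Y$. Theorem~\ref{thm:A} applies at each $x\in\CC\setminus Y$, and gives
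\begin{equation}\label{eq:atoms}
 m(\{x\})=2\pi\chi(C_x)-\alpha(x).
\end{equation}
By (a), the restriction of $m$ to $\CC\setminus Y$ is the sum of these atoms. So by (c), the positive part of $m$ is finite on all of $V\setminus Y$.

Suppose that $Y$ is not empty. Being compact and countable, it has an isolated point $y$. Theorem~\ref{thm:A} then applies at $y$ and shows that $y\notin Y$, a contradiction. Hence $\Omega$ is a measure on $V$, and \eqref{eq:atoms} holds for all $x\in\CC$.

Since $\CC$ is compact, $m$ is finite near $\CC$. So the series of the atoms converges absolutely. The form $K\,dA$ and the positive part of $\kappa_s\,d\tau$ have finite mass, so the negative part of $\kappa_s\,d\tau$ is also finite near $\hat Z$.

Take a Lipschitz function $\beta$ with compact support in $V$ which equals $1$ near $\CC$. Since $\hat Z\subset\Sigma$, the form $K\,dA$ vanishes on $\hat Z$, and we have
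\begin{align*}
 \Omega(\beta)&=\int_M\beta K\,dA+2\int_{\Sigma\setminus\hat Z}\beta\,\kappa_s\,d\tau+\sum_{x\in\CC}\bigl(2\pi\chi(C_x)-\alpha(x)\bigr),\\
 \Omega(1-\beta)&=\int_M(1-\beta)K\,dA+2\int_{\Sigma}(1-\beta)\,\kappa_s\,d\tau .
\end{align*}
The sum of the left-hand sides is $\Omega(1)=2\pi\chi(M)$. This proves \eqref{eq:B}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In case (1), the conditions (a)--(c) are empty. In case (3), the fibres through $Z$ are points, and (b) follows from Lemma~\ref{lem:ks}.

For (2), let $\psi$ be of analytic type at $p$. Near $p$, the sets $Z$ and $\Sigma$ are analytic. So each of them, if it contains $p$, is either a whole neighborhood of $p$ or the union of $p$ and finitely many analytic arcs issuing from $p$. Paths in $Z$ have length zero, so all points of $Z$ near $p$ lie in the fibre through $p$. By compactness, $\CC$ is finite, and (a) and (c) hold.

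If $\Sigma$ is a neighborhood of $p$, then $\kappa_s\,d\tau=0$ there. Otherwise, let $\gamma(t)$, $t\ge0$, be an analytic parametrization of one of the arcs of $\Sigma$ not contained in $Z$. For some coordinate vector field $\xi$ we have $\psi(\xi)\circ\gamma=t^ke_0(t)$, where $k\ge0$ is an integer, and $e_0$ is a smooth section along $\gamma$ with $e_0(0)\ne0$. Along $\gamma$, the section $e$ of Definition~\ref{def:ks} is $\pm e_0/|e_0|$. It is smooth up to $t=0$, so $\theta(\dot\gamma)$ is bounded. By Lemma~\ref{lem:ks}, $\kappa_s\,d\tau$ is a finite measure off $Z$ near $p$. Compactness of $\hat Z$ gives (b), and compactness of $M$ gives the last assertion of (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The set $\Sigma\setminus\Int N$ consists of $A_2$-points, and is a disjoint union of circles and, say, $n$ arcs. Extend $\xi$ to a vector field on $M\setminus\Int N$ which is tangent to $\Sigma$ and has isolated zeros. We arrange that it has no zero on the circles and exactly one zero on each arc, near which $\xi=-u\partial_u-v\partial_v$ in the coordinates \eqref{eq:A2}. Then $\psi(\xi)$ has the same zeros as $\xi$. Near a zero on $\Sigma$, the section $\psi(\xi)=-u\,\psi(\partial_u)-v^2e'$ never points in the direction of $e'$, so its index is $0$. Let $I_\pm$ be the sum of the indices of $\xi$ in $M_\pm\setminus N$. It follows that
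\[
 \chi_\E=\ind(N)+I_+-I_- .
\]
Now double the closure of $M_\pm\setminus N$ along $\Sigma$. The result has Euler characteristic $2\chi(M_\pm\setminus N)-n$. The doubled vector field points inwards along the boundary and has $n$ sinks on $\Sigma$. The Poincar\'e-Hopf theorem gives $2I_\pm+n=2\chi(M_\pm\setminus N)-n$. This proves \eqref{eq:C}. If $\Sigma$ is a finite graph and $N$ is a regular neighborhood of the subgraph $\Gamma$, then $M_\pm\setminus N$ is homotopy equivalent to $M_\pm$, and the second formula follows.

Finally, let $p$ be a peak, and take positively oriented $g$-coordinates $(u,v)$ centered at $p$ as in \cite[Section 2]{SUY}. In these coordinates $\psi(\partial_u)=y_1e_1$ and $\psi(\partial_v)=y_2e_2$, where $\{e_1,e_2\}$ is a positive orthonormal frame, $y_2>0$, and $\sgn y_1=\sgn\lambda$. By \cite[Proposition 2.13]{SUY}, the coordinate $v$ is strictly monotone along each singular arc issuing from $p$. So on a small circle about $p$ we can choose $\xi$ whose $v$-component has the sign of $v$. Then $\psi(\xi)$ is parallel to $e_1$ only at the two points on the $u$-axis. Its winding number is therefore $(\epsilon_1+\epsilon_2)/2$, where $\epsilon_1,\epsilon_2$ are the signs of $\lambda$ at these points. By \cite[Corollary 2.16]{SUY}, the total interior angle of the positive sectors at $p$, minus that of the negative sectors, is $\pi(\epsilon_1+\epsilon_2)$. The sign of this difference is by definition the sign of the peak.
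\end{proof}

\end{document}
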